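# Proof of the massless attractor in $O(N)$ chiral supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the massive $O(N)$ Wess-Zumino model at $N=\infty$, with a smooth ultraviolet regulator. Numerical work has indicated that at high energy density all masses of the vector multiplet relax to zero. We prove this for the full nonlinear evolution, without assuming that the system becomes stationary. Under a weak coupling condition, an explicit population of bosons forces relaxation from every initial value and velocity of the mean field. Starting from vacuum fluctuations, a large displacement below the cutoff creates such a population. With a soft breaking mass $m_s$, the late time fermion mass is at most of order $m_s^2$, with an explicit coefficient.

## 1 Introduction

Supersymmetric theories often have several degenerate vacua, and energetics alone cannot say which of them a highly excited system will approach. The question matters after inflation, when a large energy density is released far from equilibrium.

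Baacke, Cormier, de Vega and Heitmann [1,2] addressed it in an $O(N)$ chiral model at large $N$. Integrating the equations numerically, they found that a sufficiently displaced singlet field comes to rest where the whole vector multiplet is massless. With soft breaking they found a see-saw suppression of the fermion mass. Kofman et al. [3] later explained, through estimates of particle production and simulations, why points with extra light particles trap scalar fields.

These works do not control the limit of infinite time. Analytical treatments of large $N$ quenches commonly assume a late time form for the masses and compare it with numerics [4,5]. For the purely scalar $O(N)$ model one can also use integrability [6,7]. We know of no such structure in the chiral model, and of no proof that its attractor is reached.

In this letter we give a proof, together with explicit conditions on the couplings and on the initial state. Since the energy is finite, particle production must die out. Each squared scalar mass, regarded as a Schrödinger potential in the time variable, therefore becomes reflectionless. Such a squared mass is either identically zero or positive at all times. By the supersymmetric sum rule, the limiting fermion mass then either vanishes identically or never changes sign. We exclude the second possibility by showing that the force on the singlet is restoring.

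The spectral theory we use is due to Gilbert and Pearson [8], Last and Simon [9], Breimesser and Pearson [10], Remling [11], and Marchenko [12], the last in the form given by Hur, McBride and Remling [13]. That reflectionless backgrounds create no particles is well known; see [14]. The strategy of classifying non-radiating limit motions was used by Komech and Komech [15] for classical wave equations. Our contribution is to apply this theory to self-consistent quantum dynamics, and to prove the estimates that exclude every massive limit motion.

## 2 The model

The singlet $S_0$ and the vector $S_i$ interact through [1]

$$
W=\frac M2S_0^2+\frac{\kappa}{6\sqrt N}S_0^3+\frac12\Big(\mu+\frac{\lambda}{\sqrt N}S_0\Big)\sum_{i=1}^N S_i^2 . \tag{1}
$$

We use the homogeneous, $O(N)$ invariant equations of [1], in which the singlet has the real expectation value $\sqrt N\phi$. Write $m=m_\psi=\mu+\lambda\phi$ for the fermion mass. The scalars $A,B$ have squared masses $q_{A,B}=m^2\pm D$, where $D$ is called $m_-^2$ in [1]. With $r=\kappa/\lambda\neq0$, set

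$$
U(m)=\tfrac12 rm^2+u_1m+u_0,\qquad u_1=M-r\mu,\quad u_0=\tfrac12r\mu^2-M\mu . \tag{2}
$$

At $N=\infty$ the equations of motion are

$$
\ddot m+U'(m)D+\lambda^2m(X_A+X_B)+\lambda^2\int_k s_3=0, \tag{3}
$$

$$
D=U(m)+\tfrac12\lambda^2(X_A-X_B),\qquad X_i=\int_k|f_i|^2, \tag{4}
$$

$$
\ddot f_i+(k^2+q_i)f_i=0,\qquad i=A,B, \tag{5}
$$

$$
\dot s_1=-2ms_2,\qquad \dot s_2=2(ms_1-ks_3),\qquad \dot s_3=2ks_2 . \tag{6}
$$

Here $X_A=\langle A^2\rangle$ and $X_B=\langle B^2\rangle$. The Wronskian is $-2\,\mathrm{Im}(\bar f_i\dot f_i)=1+2n_i^0(k)$, where $n_i^0\ge0$ is the initial occupation number. Equation (6) is the Dirac equation for the Bloch vector of a mode, with $|s|\le1$ and $\langle\bar\psi\psi\rangle=2\int_ks_3$. The fermion vacuum is $s=-(k,0,m)/\omega$, where $\omega^2=k^2+m^2$.

The theory has a Landau pole, so we keep bare parameters and a cutoff, the same for all fields:

$$
\int_k\equiv\frac1{2\pi^2}\int_0^\infty dk\,k^2e^{-k^2/\Lambda^2}. \tag{7}
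$$

It matters below that this weight is positive for every $k>0$. The wave function factor of the singlet at scale $m$ is

$$
Z(m)=1+\lambda^2\int_k\frac1{4k\omega^2}\le1+\frac{\lambda^2}{16\pi^2}\ln\Big(1+\frac{\Lambda^2}{m^2}\Big). \tag{8}
$$

It decreases with $|m|$.

The conserved energy density is

$$
\mathcal E=\frac{\dot m^2+D^2}{2\lambda^2}+\int_k\big[e_A(\omega)+e_B(\omega)+e_\psi\big], \tag{9}
$$

where $e_i(\Omega)=\frac12(|\dot f_i|^2+\Omega^2|f_i|^2-\Omega)$ and $e_\psi=\omega+ks_1+ms_3$ are non-negative. We consider initial data with finite $\mathcal E$ and $X_i$.

The Wronskian gives $|f_i||\dot f_i|\ge\frac12$. Thus $x=2\Omega|f_i|^2$ obeys $(x-1)^2\le4xe_i/\Omega$, and

$$
\Big||f_i|^2-\frac1{2\Omega}\Big|\le\frac{2e_i(\Omega)}{\Omega^2}+\sqrt{\frac{e_i(\Omega)}{\Omega^3}} . \tag{10}
$$

Inserting this in (4) and using the Schwarz inequality,

$$
|U(m)|\le\sqrt{2\lambda^2\mathcal E}\,\Big(1+\sqrt{Z(m)-1}\Big)+\frac{\lambda^2\mathcal E}{m^2}. \tag{11}
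$$

Hence $m$, $\dot m$ and $D$ are bounded for all time. The nonlinear terms are locally Lipschitz in the $L^2$ norms of $(1+k)f_i$, $\dot f_i$ and $s$, and these norms grow at most linearly. The solution is therefore unique and global.

We next define final occupation numbers without assuming that the masses converge. For $\mathrm{Im}\,z>0$, let $v_\pm$ solve $-\ddot v-qv=zv$ and be square integrable at $t\to\pm\infty$. The Weyl functions $w_\pm(t,z)=\pm\dot v_\pm/v_\pm$ map the upper half plane to itself. For a potential given only at $t\ge0$ we use $w_+$ alone.

By (9) and Fatou's lemma, for almost every $k$,

$$
\liminf_{T\to\infty}\frac1T\int_0^T(|f_i|^2+|\dot f_i|^2)\,dt<\infty .
$$

The same holds for all solutions of (5), since $\mathrm{Re}f_i$ and $\mathrm{Im}f_i$ are independent. At almost every energy with this property, the boundary value $w_+(t,k^2+i0)$ is finite and has positive imaginary part ([9], Theorem 3.2, together with [8]). We may therefore define

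$$
1+2n_i(k)=\big(1+2n_i^0(k)\big)\cosh d\big(-\dot f_i/f_i,\,-\overline{w_+}\big), \tag{12}
$$

where $d$ is the hyperbolic distance, $\cosh d(w,w')=1+|w-w'|^2/(2\,\mathrm{Im}\,w\,\mathrm{Im}\,w')$.

Both arguments evolve by the same real Möbius map, so $n_i$ is independent of time. If $q_i$ is eventually constant, $n_i$ is the usual Bogoliubov particle number. In all cases $n_i\ge n_i^0$.

## 3 Analytical results

Put $\rho=\min(1,|r|)$, and choose a scale $m_*>0$ with

$$
m_*\ge20\Big(|u_1|/\rho+\sqrt{|u_0|/\rho}\Big). \tag{13}
$$

Our condition on the couplings is

$$
0<|\lambda|\le4\pi,\qquad \kappa^2\ge Z(m_*)\,\lambda^4/40 . \tag{14}
$$

For the running couplings $\lambda_R^2=\lambda^2/Z$ and $\kappa_R^2=\kappa^2/Z^3$, the second inequality reads $\kappa_R^2\ge\lambda_R^4/40$.

**Result I.** *Assume (13), (14) and*

$$
\Sigma(m_*)>\Sigma_c\equiv\Big(\frac{2|r|}{\lambda^2}+\frac1{100}\Big)m_*^2,
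\qquad \Sigma(\eta)\equiv\int_k\frac{k\,(n_A+n_B)}{k^2+\eta^2}. \tag{15}
$$

*Then, as $t\to\infty$,*

$$
\phi(t)\to-\frac\mu\lambda,\qquad m_\psi(t)\to0,\qquad \int_t^{t+\tau}q_{A,B}\,dt'\to0\quad\text{for every }\tau>0 . \tag{16}
$$

The last limit means that over any fixed time interval the scalar modes propagate asymptotically as massless fields. If $X_A+X_B$ stays bounded, then $D$ is Lipschitz and $q_{A,B}\to0$ pointwise. By (4), local time averages of $\langle A^2-B^2\rangle$ tend to $-2u_0/\lambda^2$, the value in the $O(N)$ breaking vacua, whatever the energy.

Since $n_i\ge n_i^0$, it suffices to check (15) on the initial occupation numbers. Take the values of [1], $\kappa=1$, $\lambda=2$, $M=4\mu$, as bare parameters, with $m_*=200\mu$ and $10\le\Lambda/m_*\le10^{12}$. Then (13) and (14) hold, and $\Sigma_c=0.26\,m_*^2$. One quantum in each scalar mode with $k\le3m_*$ gives $\Sigma(m_*)>0.30\,m_*^2$. This fixed population enforces (16) for every $\phi(0)$, every $\dot\phi(0)$ and every fermion state.

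The initial states of [1,2] contain no particles. They have $m(0)=m_0$ and $\dot m(0)=0$, with each mode in the vacuum of its self-consistent initial mass. For them we have the following.

**Result II.** *Let $0<|r|<2$. There is a constant $C$, depending only on $r$, such that (15) and (16) hold for the vacuum initial state whenever $m_*$ obeys (13) and*

$$
\lambda^2\le20r^2,\qquad Z(m_*)\le2,\qquad Cm_*/|\lambda|\le|m_0|\le\Lambda . \tag{17}
$$

The restriction $|r|<2$ keeps the initial squared masses positive. By (8), $\Lambda/m_*$ may be of order $e^{8\pi^2/\lambda^2}$, so the window (17) is exponentially wide at weak coupling.

We prove Result I in three steps and then turn to Result II.

*Dephasing.* Take any sequence $t_j\to\infty$. Along a subsequence, $m(t_j+\cdot)$ converges locally uniformly, while $D(t_j+\cdot)$ and $s(t_j+\cdot)$ converge weak-$*$ in $L^\infty$. We call the limit, defined for all real times, a limit motion. It satisfies (6) with $|s|\le1$. To prove (16) it suffices to show that every limit motion has $m=D=0$.

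Fix $i$ and $t$, and let $w_\pm^\infty$ be the Weyl functions of the limit of $q_i$. We claim that the limit is reflectionless, meaning $w_-^\infty=-\overline{w_+^\infty}$ for almost every $z>0$, and that

$$
\liminf_{j}X_i(t_j+t)\ge\int_k\frac{1+2n_i}{2\,\mathrm{Im}\,w_+^\infty(t,k^2)} . \tag{18}
$$

The first claim is Remling's theorem [11], which rests on [10]. We give an argument that also yields (18).

Let $\mathcal C(w)=(w-i)/(w+i)$. For a constant $w_0$ in the upper half plane, solve $\ddot v+(z+q_i)v=0$ with $v(0)=1$, $\dot v(0)=-w_0$. At time $t_j+t$ define

$$
\alpha_j(z)=\mathcal C(-\dot v/v),\qquad\beta_j(z)=\mathcal C(w_+).
$$

These are analytic and bounded by one for $\mathrm{Im}\,z>0$.

On time intervals of fixed length, transfer matrices converge when the potentials converge weak-$*$. The Weyl discs of a bounded potential shrink to points as the length grows. Hence $\beta_j\to\beta=\mathcal C(w_+^\infty)$ and $\alpha_j\to\alpha=\mathcal C(w_-^\infty)$, for every $w_0$. By the Poisson formula, all products of powers of $\alpha_j$ and $\beta_j$ then converge weak-$*$ on the real axis.

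For almost every $z>0$, the hyperbolic distance between $\alpha_j$ and $\bar\beta_j$ equals $d(w_0,-\overline{w_+(0,z)})$, independently of $j$. Given $\epsilon>0$, we can therefore partition almost all of $(0,\infty)$ into countably many bounded sets $S$, each with a $w_0$ for which $|\alpha_j-\bar\beta_j|\le\epsilon$ on $S$ for all $j$. Taking weak limits and then $\epsilon\to0$ gives $\alpha=\bar\beta$, which is the first claim. Moreover,

$$
\int_S|\beta_j|^2\le\mathrm{Re}\int_S\alpha_j\beta_j+\epsilon|S|\ \longrightarrow\ \int_S|\beta|^2+\epsilon|S| .
$$

Thus $\beta_j\to\beta$ strongly in $L^2_{\rm loc}(0,\infty)$. Also $|\beta|<1$ almost everywhere there, since the nonzero Herglotz function $w_+^\infty+w_-^\infty$ cannot vanish on a set of positive measure.

Now put $w=-\dot f_i/f_i$ and $\zeta_j=(w+\overline{w_+})/(w+w_+)$, both at time $t_j+t$. The modulus $|\zeta_j|=\tanh(d/2)$ does not depend on $j$. From $|f_i|^2=(1+2n_i^0)/(2\,\mathrm{Im}\,w)$ we get

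$$
|f_i|^2=\frac1{2\,\mathrm{Im}\,w_+}\Big[1+2n_i-\frac{2(1+2n_i^0)}{1-|\zeta_j|^2}\,\mathrm{Re}\,\zeta_j\Big]. \tag{19}
$$

Approximating the initial value of $w$ by piecewise constant functions of $k$ shows that $\mathcal C(w)^n\to\alpha^n$ weak-$*$ for every $n$.

Pass to a subsequence realizing the lower limit in (18), along which $\beta_j\to\beta$ almost everywhere. Consider bounded sets on which this convergence is uniform, $n_i$ is bounded, and $|\beta|$ stays away from one. By Egorov's theorem they exhaust $(0,\infty)$ up to a null set. On such a set $\zeta_j$ is, up to a uniformly vanishing error, a uniformly convergent power series in $\mathcal C(w)$ that vanishes at $\alpha$. Hence $\zeta_j\to0$ weakly there. We integrate (19) over these sets and discard the positive contribution of the remaining momenta. This proves (18).

*Reflectionless masses.* We use Marchenko's representation ([12]; [13], Theorem 4.1). Suppose $|q|\le R^2$ and $-d^2/dt^2-q$ is reflectionless on $(0,\infty)$. Then $q$ is real analytic, and

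$$
w_+(t,-\nu^2)=-\nu+\int\frac{d\sigma_t(x)}{\nu-x}\qquad(\mathrm{Re}\,\nu>0), \tag{20}
$$

with $\sigma_t$ a finite positive measure on $(-R,R)$.

Insert (20) in the Riccati equation $\dot w_+=\nu^2-q-w_+^2$. The moments $\sigma_n$ of $\sigma_t$ then obey $\sigma_0=q/2$ and $\dot\sigma_n=2\sigma_{n+1}-\sum_{l=0}^{n-1}\sigma_l\sigma_{n-1-l}$. In particular $\sigma_1=\dot q/4$ and $\sigma_2=(\ddot q+q^2)/8$. It follows that

$$
q\ge0,\qquad|\dot q|\le2Rq,\qquad|q^{(n)}|\le2(n+1)!\,R^{n+2}. \tag{21}
$$

For the last bound, assign weight $n+2$ to $\sigma_n$ and note that $|\sigma_n|\le R^{n+2}$. The derivative of a monomial of weight $p$ is a sum of $p$ signed monomials of weight $p+1$.

The Schwarz inequality for the sum of the measures belonging to $A$ and $B$ gives

$$
(\dot q_A+\dot q_B)^2\le(q_A+q_B)\big(\ddot q_A+\ddot q_B+q_A^2+q_B^2\big). \tag{22}
$$

Setting $\nu=-ik$ in (20) gives $\mathrm{Im}\,w_+\le k+q/(2k)$.

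Where the limiting $m$ is nonzero, (3) bounds $X_i(t_j+\cdot)$ locally in $L^1$. After a further subsequence these functions converge to measures $X_i$, and (3), (4) hold there as distributions. By (18), Fatou's lemma and $q_i\le q_A+q_B=2m^2$,

$$
X_i=I(q_i)+Y_i,\qquad I(q)=\int_k\frac k{2k^2+q},\qquad Y_i\ge0, \tag{23}
$$

with $Y_A+Y_B\ge\Sigma_c$ wherever $0<|m|<m_*$.

*The restoring force.* This step uses only boundedness, (3), (4), (6) and (21)–(23), including the lower bound $\Sigma_c$.

If $m$ vanishes at one time, the sum rule and (21) force $q_A=q_B=0$ at all times, as required. Suppose instead that $m$ never vanishes. Using the reflections $(m,s_2,s_3,u_1)\to-(m,s_2,s_3,u_1)$ and $(A,B,D,U)\to(B,A,-D,-U)$, we may take $m>0$ and $r>0$. Then $|D|\le m^2$, and (22) gives

$$
\dot m^2/m\le\ddot m+m^3 . \tag{24}
$$

For the fermions, (6) implies the identity

$$
s_3+\frac d{dt}\frac{ks_2}{2\omega^2}=\frac{m(ks_1+ms_3)}{\omega^2}-\frac{km\dot m}{\omega^4}s_2 . \tag{25}
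$$

As $|s|\le1$, the right side is at least

$$
-\frac m\omega\sqrt{1+\frac{k^2\dot m^2}{\omega^6}}\ \ge\ -\frac m\omega-\frac{mk^2\dot m^2}{2\omega^7}.
$$

Dropping the regulator gives $\int_kmk^2/(2\omega^7)\le1/(20\pi^2m)$. The resulting term $\dot m^2/m$ is controlled by (24).

For the bosons, convexity of $I$ gives

$$
I(q_A)+I(q_B)\ge2I(m^2)\ge\int_k\frac1\omega-\frac{1-\ln2}{8\pi^2}\,m^2 . \tag{26}
$$

In the second inequality we integrated the positive function $1/\omega-2k/(2k^2+m^2)$ without the regulator.

The terms $\int_k1/\omega$ now cancel between bosons and fermions in (3). Define $\gamma=\lambda^2/(20\pi^2)$ and

$$
\Pi=(1-\gamma)\dot m-\lambda^2\int_k\frac{ks_2}{2\omega^2}.
$$

Since $(1-\ln2)/(8\pi^2)+1/(20\pi^2)<0.009$, we obtain

$$
\dot\Pi\le-m\big[\Phi-0.009\,\lambda^2m^2\big],\qquad\Phi=\frac{U'D}m+\lambda^2(Y_A+Y_B). \tag{27}
$$

We show that $\Phi\ge\lambda^2\max(m,m_*)^2/100$. For $m<m_*$ we have $|U'D|/m\le m|U'|\le1.05\,rm_*^2$, and the claim follows from $Y_A+Y_B\ge\Sigma_c$.

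For $m\ge m_*$ we use the gap equation. By (23) it reads

$$
\tilde ZD=U+\tfrac12\lambda^2(Y_A-Y_B),\qquad \tilde Z=1+\lambda^2\int_k\frac k{4k^2\omega^2+q_Aq_B},
$$

so that $1\le\tilde Z\le Z(m_*)$. Since $Y_i\ge0$,

$$
\Phi\ge U'D/m+2|\tilde ZD-U| . \tag{28}
$$

Condition (13) gives $|u_1|m+2|u_0|\le\rho m^2/20$. Hence $U\ge0.45\,rm^2$, $U'\ge0.95\,rm$ and $2U-mU'\ge-m^2/20$.

At fixed $\tilde Z$, the right side of (28) is piecewise linear in $D\ge-m^2$ and increases for $D>U/\tilde Z$. Its minimum lies at $D=U/\tilde Z$ or at $D=-m^2$. The two values satisfy

$$
\frac{UU'}{m\tilde Z}\ge\frac{0.42\,r^2m^2}{Z(m_*)},\qquad 2\tilde Zm^2+2U-mU'\ge1.95\,m^2 .
$$

By (14), both exceed $\lambda^2m^2/100$.

We conclude that

$$
\dot\Pi\le-10^{-3}\lambda^2m_*^2\,m . \tag{29}
$$

Since $\Pi$ is bounded, $m$ is integrable over the real line. Being Lipschitz, it tends to zero at both ends. Also $\Pi$ has limits with $\Pi(+\infty)<\Pi(-\infty)$.

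Consider, however, the bounded function $y=(1-\gamma)m-\lambda^2\int_ks_3/(4k^2)$. By (6),

$$
\Pi-\dot y=\lambda^2\int_k\frac{m^2s_2}{2k\omega^2},
$$

which tends to zero with $m$ by dominated convergence. Thus $\dot y\to\Pi(\pm\infty)$, and boundedness of $y$ forces both limits to vanish. This contradiction proves Result I.

*Particle production from the vacuum.* For Result II we claim that there is $c=c(r)\in(0,1)$ with the following property. If $m_*\le c|m_0|$, $|m_0|\le\Lambda$ and $Z(m_0)\le2$, then

$$
\int_{|m_0|/2}^{|m_0|}(n_A+n_B)\,dk\ge c|m_0| . \tag{30}
$$

This gives $\Sigma(m_*)\ge c\,m_0^2/(20\pi^2e)$. Under (17) we have $\Sigma_c<5m_*^2/\lambda^2$, so Result II follows for large enough $C$.

Use units and signs with $m_0=1$, and suppose the claim fails. There is then a sequence of parameter values, with $r$ fixed, along which $u_0$, $u_1$ and the integral in (30) tend to zero. All limits in this step refer to that sequence.

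Let $D_0=D(0)$ and $\Omega_{A,B}^2=\omega^2\pm D_0$. The initial gap equation is

$$
D_0\Big[1+\frac{\lambda^2}2\int_k\frac1{\Omega_A\Omega_B(\Omega_A+\Omega_B)}\Big]=U(1).
$$

Its left side increases with $D_0$. The bracket lies between $1$ and $Z(1)\le2$, because $\Omega_A\Omega_B(\Omega_A+\Omega_B)\ge2k\omega^2$. Since $U(1)\to r/2$, the initial state exists, with $|D_0|$ bounded away from one and $\liminf rD_0\ge r^2/4$.

Initially $e_i(\omega)=(\Omega_i-\omega)^2/(4\Omega_i)$, and $\lambda^2\int_k\omega^{-3}\le4$. Hence $\lambda^2\mathcal E$ is bounded along the sequence. By (9) and (11), so are $m$, $\dot m$ and $D$, uniformly in time.

Pass to a subsequence on which $D_0$ converges and the $q_i$ converge weak-$*$. By (12), $w_+(0,k^2)-i\sqrt{k^2+q_i(0)}\to0$ in measure on $\frac12<k<1$. Weak-$*$ convergence of $\mathcal C(w_+)$ shows that the Weyl function of the limit potential agrees with that of the constant $\lim q_i(0)$ on this interval, and hence everywhere.

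The Weyl function determines a half line potential, by the Borg-Marchenko theorem [16]. Both limit potentials therefore equal these constants. Adding them gives $m(t)\to1$ uniformly on $[0,1]$.

This is incompatible with the force on $m$. Using (4), rewrite the energy as

$$
\mathcal E=\frac{\dot m^2+(D-D_0)^2}{2\lambda^2}+\int_k\big[e_A(\Omega_A)+e_B(\Omega_B)+e_\psi\big]+V(m), \tag{31}
$$

$$
V(m)=\frac{D_0U(m)}{\lambda^2}-\frac{D_0^2}{2\lambda^2}+\frac12\int_k(\Omega_A+\Omega_B-2\omega).
$$

This $V$ is the potential used in [1], with $D$ frozen at $D_0$. The initial conditions give $\mathcal E=V(1)$. Near $m=1$,

$$
\lambda^2V'=D_0U'+\lambda^2m\int_k\Big(\frac1{2\Omega_A}+\frac1{2\Omega_B}-\frac1\omega\Big)
$$

is uniformly bounded. The integrand is non-negative by convexity, so $\liminf\lambda^2V'\ge r^2/4$.

By (31), the quantities $\dot m$, $D-D_0$, $\lambda^2\int_ke_i(\Omega_i)$ and $\lambda^2\int_ke_\psi$ all tend to zero uniformly on $[0,1]$. Now write (3) as

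$$
\ddot m+\lambda^2V'=-U'(D-D_0)-\lambda^2m\sum_i\int_k\Big(|f_i|^2-\frac1{2\Omega_i}\Big)-\lambda^2\int_k\Big(s_3+\frac m\omega\Big)
$$

and integrate over $[0,1]$. The boson terms tend to zero by (10) and the Schwarz inequality.

For the fermion term use (25), whose first term on the right is $-m/\omega+me_\psi/\omega^2$. Since $s_2^2\le2e_\psi/\omega$,

$$
\lambda^2\int_k\frac{k|s_2|}{\omega^2}\le\Big(2\lambda^2\int_ke_\psi\Big)^{1/2}\Big(\lambda^2\int_k\omega^{-3}\Big)^{1/2}\to0 .
$$

Thus the integrated right side tends to zero, while the left side has lower limit at least $r^2/4$. This proves (30) and Result II.

We now break supersymmetry softly, setting $q_{A,B}=m^2+m_s^2\pm D$. The see-saw found in [1,2] holds as an upper bound, again without assuming a stationary limit.

**Result III.** *Take initial data satisfying the hypotheses of Result I at $m_s=0$, and evolve them with a soft mass. As $m_s\to0$,*

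$$
\bar m\equiv\limsup_{t\to\infty}|m_\psi(t)|\le\Big(\frac{|M-\kappa\mu/\lambda|}{\lambda^2\,\Sigma(0)}+o(1)\Big)m_s^2 , \tag{32}
$$

*where $\Sigma(0)\in(\Sigma_c,\infty]$ refers to the supersymmetric evolution.*

The energy acquires the term $\frac12m_s^2(X_A+X_B)$. The bounds on $m$, $\dot m$ and $D$ are therefore uniform for small $m_s$, and (18)–(22) remain valid.

As $m_s\to0$ the solution converges on finite time intervals, so $\beta=\mathcal C(w_+(0,\cdot))$ converges weak-$*$. By (12), $n_i-n_i^0$ is a fixed positive multiple of $|\alpha_0-\bar\beta|^2/(1-|\beta|^2)$, where $\alpha_0=\mathcal C(-\dot f_i/f_i)$ at $t=0$. This is convex in $\beta$, so its integrals are weakly lower semicontinuous. Hence $\liminf\Sigma_{m_s}(\eta)\ge\Sigma(\eta)$ for every $\eta$, and (15) persists for small $m_s$.

Choose a limit motion with $|m|\le\bar m$ and, after a reflection if necessary, $m(0)=\bar m$. We first note that $\bar m\to0$ with $m_s$. Otherwise, by (21), a subsequence of these motions would converge to a nonzero motion with $m_s=0$. It would have all the properties used in the restoring force step, which is impossible.

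Put $Q=\bar m^2+m_s^2$ and $R^2=2Q$. We may assume $\bar m\ge m_s^3$, since otherwise (32) holds already. By (21), $m^2$ is analytic and bounded by $17Q$ in the strip $|\mathrm{Im}\,t|\le1/(2R)$. On the real axis it is at most $\bar m^2$. The three lines theorem and Cauchy's estimate give

$$
\Big|\frac{dm^2}{dt}\Big|\le2eR\,\bar m^2\ln\frac{17Q}{\bar m^2}=\bar m^2\,O\big(Q^{1/2}|\ln Q|\big).
$$

Therefore $m=\bar m(1+o(1))$ for $|t|\le L\equiv Q^{-2/5}$.

Average (3) with the weight $\chi(t/L)/L$, where $\chi$ is a fixed smooth probability density supported in $[-1,1]$. The term $\ddot m$ contributes $o(\bar m)$, and $|U'D|\le(|u_1|+o(1))Q$. For any fixed $0<\Sigma'<\Sigma(0)$ and small $m_s$, (18) gives $X_A+X_B\ge\int_k1/k+\Sigma'$.

Fermion modes with $k<1/L$ contribute $O(L^{-3})$. For $k>1/L$, (6) gives $s_3=ms_1/k-\ddot s_3/(4k^2)$. We iterate this once and move the derivatives onto $\chi$. The average of $s_3$ is then at least

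$$
-\frac{\bar m}k-O\Big(\frac{\bar m}{L^2k^3}\Big)-O\Big(\frac1{L^4k^4}\Big).
$$

The whole fermion integral is thus at least $-\bar m\int_k1/k-o(\bar m)-O(L^{-3})$.

The terms $\int_k1/k$ cancel, and $L^{-3}=o(Q)$. We are left with

$$
\lambda^2\Sigma'\,\bar m\,(1-o(1))\le(|u_1|+o(1))(\bar m^2+m_s^2).
$$

Since $\bar m\to0$ and $\Sigma'$ is arbitrary, this proves (32).

To conclude, the massless point attracts an explicit set of initial states of unbounded energy. For these states no periodic, quasiperiodic or irregular massive motion survives at late times. The argument applies at $N=\infty$ with the regulator (7), and it gives no rate of convergence. We have not evaluated $C(r)$, and our thresholds are sufficient conditions that do not cover the particular run $\phi(0)=1.5\mu$ of [1]. We have also not determined how much of $\langle A^2-B^2\rangle$ resides in a zero momentum condensate, or how the soft mass is shared between $A$ and $B$.
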